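# Cluster tilting modules whose endomorphism algebras are not derived equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyama conjectured that any two $d$-cluster tilting modules over an Artin algebra have derived equivalent endomorphism algebras, and proved this for $d=2$. We disprove the conjecture, over every field and for infinitely many $d$.

## 1. Introduction

In [Iy, §5.3], Iyama proposed the following analogue of the conjectures of Bondal–Orlov and Van den Bergh on crepant resolutions; see also [La, Conjecture 2.2]. In those papers $d$-cluster tilting modules are called maximal $(d-1)$-orthogonal.

**Conjecture.** If $M$ and $M'$ are $d$-cluster tilting modules over an Artin algebra $\Lambda$, then $\operatorname{End}_\Lambda(M)$ and $\operatorname{End}_\Lambda(M')$ are derived equivalent.

**Known results.** Iyama proved the conjecture for $d=2$, and for general $d$ when the extension groups from one module to the other vanish in roughly the first $d/2$ degrees [Iy, 5.3.2, 5.3.3]. Lada weakened this hypothesis by characterizing when $\operatorname{Hom}_\Lambda(M',M)$ is a tilting bimodule [La]. Chen and Koenig obtained related derived equivalences for ortho-symmetric modules [CK]. Hanihara and Iyama recently made a conjecture that implies an analogous statement for Calabi–Yau dg algebras [HI]. To my knowledge, Iyama's conjecture was open for every $d\ge3$.

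**Theorem.** *Let $k$ be any field. For every sufficiently large $d$ with $d\equiv-1\pmod{112}$ and $d\not\equiv-1\pmod{41}$, there are a finite-dimensional $k$-algebra $\Lambda$ and $d$-cluster tilting $\Lambda$-modules $M,M'$ such that the $k$-algebras $\operatorname{End}_\Lambda(M)$ and $\operatorname{End}_\Lambda(M')$ are not derived equivalent.*

The theorem does not decide the conjecture for small $d\geq 3$ or for self-injective algebras. Nor does it decide whether the number of indecomposable summands is an invariant.

**Method.** Following Iyama and Jasso [IJ], we regard a cluster tilting subcategory with infinitely many indecomposables as a dualizing variety, and recognize it by the homological properties of its functor category. We use this idea twice.

- The simple functors of grade $d+1$ give a lattice which is a derived invariant (§3).
- The homological characterization is local, so infinite cluster tilting subcategories can be patched together (§8).

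In §§4–6 we construct two cluster tilting subcategories over one self-injective category. Their lattices contain sublattices with Gram matrices
$$
C=\begin{pmatrix}8&1\\1&2\end{pmatrix},\qquad C'=\begin{pmatrix}8&3\\3&3\end{pmatrix}.
$$
The first is even and the second is odd. The main new tool, in §7, breaks a chosen orbit of the higher Auslander–Reiten translation and preserves the other orbits. It lets us discard everything except these two sublattices.

Passing from repetitive categories to finite-dimensional orbit algebras follows Darpö and Iyama [DI]. A different gluing technique for cluster tilting subcategories is due to Vaso [Va].

## 2. Conventions and quoted results

Modules over a locally bounded $k$-category are finite-dimensional contravariant functors. The additive closure of such a category is a dualizing variety. We write $D$ for the $k$-dual, and $P(x)$, $S(x)$ for the projective and the simple module at an object $x$.

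Write $X\perp Y$ if $\operatorname{Ext}^i(X,Y)=0$ for $0<i<d$. A subcategory $\mathcal M$ is *rigid* if $\mathcal M\perp\mathcal M$. It is *$d$-cluster tilting* if it is functorially finite and
$$\mathcal M=\{X:\mathcal M\perp X\}=\{X:X\perp\mathcal M\}.$$
The same definitions apply in triangulated categories. Put $\tau_d=\tau\Omega^{d-1}$ and $\tau_d^-=\tau^-\Omega^{-(d-1)}$. We use the following results for finite-dimensional algebras and locally bounded categories.

**(F1)** [Iy, 2.3.1, 2.3.2] The operations $\tau_d$ and $\tau_d^-$ are inverse bijections between the indecomposable non-projective $X$ with $X\perp\mathrm{proj}$ and the indecomposable non-injective $Y$ with $\mathrm{inj}\perp Y$. For such $X$ and any $Z$, we have $X\perp Z$ if and only if $Z\perp\tau_dX$.

**(F2)** [Iy, 2.5.3] Let $X$ be indecomposable and non-projective in a $d$-cluster tilting subcategory $\mathcal M$. There is a $d$-almost split sequence
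$$0\to\tau_dX\to M_d\to\dots\to M_1\to X\to0 .$$
It induces minimal projective resolutions of the simple $\mathcal M$-module $S_X$ and of the simple $\mathcal M^{\rm op}$-module at $\tau_dX$.

**(F3)** A $d$-cluster tilting subcategory has global dimension at most $d+1$ [IJ, Theorem 1.2]. Conversely, over a finite-dimensional algebra, a rigid generator-cogenerator $M$ with $\operatorname{gl.dim}\operatorname{End}(M)\le d+1$ is $d$-cluster tilting ([Iy, 5.1], [La, Corollary 2.4]).

In a triangulated category, $\operatorname{Hom}^*$ denotes morphisms of all degrees. A sequence $(X_i)$ is *exceptional* if $\operatorname{Hom}^*(X_i,X_i)=k$ and $\operatorname{Hom}^*(X_j,X_i)=0$ for $j>i$. It is *full* if it generates the category.

## 3. A derived invariant

Let $M$ be a basic $d$-cluster tilting module over a finite-dimensional algebra. Let $\Gamma=\operatorname{End}(M)$, and let $\chi$ be its Euler form. Call an indecomposable summand $X$ of $M$ *periodic* if $\tau_d^nX\cong X$ for some $n>0$. For each $\tau_d$-orbit $O$ of periodic summands, put $s_O=\sum_{X\in O}[S_X]$. Let $\mathsf L(M)$ be the lattice with basis $(s_O)$ and bilinear form $\chi$.

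**Proposition 1.** *The isometry class of $\mathsf L(M)$ depends only on the $k$-linear triangulated category $D^b(\Gamma)$.*

*Proof.* Let $\nu$ be the Serre functor and put $G=\nu[-d-1]$. Since $\operatorname{gl.dim}\Gamma\le d+1$, the functor $G$ preserves each $D^{\ge n}$. Hence $T=H^0G$ is left exact on modules.

If $X$ is not projective, (F2) gives $GS_X\cong S_{\tau_dX}$. If $X$ is projective, then $\Omega S_X=\operatorname{Hom}(M,\operatorname{rad}X)$ is a second syzygy. Thus $\operatorname{pd}S_X\le d$ and $TS_X=0$.

Let $\mathcal K$ be the thick subcategory generated by the $S_X$ with $X$ periodic. We claim that it contains every $Y$ with $G^mY\cong Y$ for some $m>0$.

Let $N=H^n(Y)$ be the lowest non-zero cohomology. Then $T^mN\cong N$. By left exactness, each composition factor of $T^jN$ has the form $S_{\tau_d^jX}$. For large $j$, the module $\tau_d^jX$ is zero or periodic. So all composition factors of $N$ belong to periodic summands. Thus $N\in\mathcal K$, and $G^mN$ is a module.

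It follows that $G^m$ sends the truncation triangle $N[-n]\to Y\to Y'$ to a truncation triangle. Hence $G^mY'\cong Y'$. The claim follows by induction on the number of non-zero cohomology modules.

So $\mathcal K$ is the thick subcategory generated by all $G$-periodic objects, which is an intrinsic description. The group $K_0(\mathcal K)$ has the periodic $[S_X]$ as a basis, and $\mathsf L(M)$ is its $G$-fixed sublattice. ∎

## 4. A periodic self-injective category

Let $H$ be the path algebra of a bipartite quiver of type $\mathbb D_{14}$, with indecomposable projectives $H_v$. Let $\tau_H$ be the Auslander–Reiten translation of $D^b(H)$.

The objects $\tau_H^{-j}H_v$ are modules exactly for $0\le j\le12$, and $\tau_H^{-13}\cong[1]$. This is an isomorphism of bimodule complexes: the two sides agree on each $H_v$, and every vertex-fixing automorphism of the path algebra of a tree is inner. Put $F=\tau_H^{-3}$. The Serre functor of $D^b(H)$ is then $\nu_H\cong F^4$.

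Define a category $R$ with objects $v_n$, for $v$ a vertex and $n\in\mathbb Z$, by
$$R(u_m,v_n)=\operatorname{Hom}(F^mH_u,F^nH_v).$$
We call $n$ the *level* of $v_n$. Non-zero morphisms raise the level by a number in $[0,4]$. Fix a total order on the objects that refines the order by levels and satisfies $x\le y$ whenever $R(x,y)\ne0$.

Let $\sigma$ be the automorphism $v_n\mapsto v_{n+1}$. Serre duality gives $R(x,y)\cong DR(y,\sigma^4x)$. Thus $R$ is self-injective with Nakayama automorphism $\sigma^4$. It is the repetitive category of the full subcategory $R_{[n-3,n]}$ on any four consecutive levels. By Happel's theorem [Ha, II.4], the canonical functor
$$
D^b(R_{[n-3,n]})\longrightarrow\mathcal T:=\underline{\operatorname{mod}}\,R \tag{4.1}
$$
is an equivalence. We identify objects of $\mathcal T$ with modules without projective summands. On $\mathcal T$, the Serre functor and $\tau_d$ are
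$$\mathbb S=\sigma^4[-1],\qquad\tau_d=\sigma^4[-d-1].$$

**Lemma 2.**

(a) *$\sigma^{260}X\cong X[164]$ for every $X\in\mathcal T$.*

(b) *$\sigma^{65}S\cong S[41]$ for every simple module $S$.*

(c) *$\operatorname{Ext}_R^i(S,\sigma^{-4}S)=0$ for every simple module $S$ and all $i\ge0$.*

*Proof.* (a) We use a tilting object of Ladkani [Lk]. Let $Q_0\to\dots\to Q_3$ be the indecomposable projectives over the linearly oriented $k\mathbb A_4$. Since $F^jH$ is a module for $0\le j\le3$, the object $\bigoplus_{i=0}^3F^iH\otimes Q_i$ is tilting in $D^b(H\otimes k\mathbb A_4)$. Its endomorphism algebra is $R_{[0,3]}$. Now $\nu_H^{13}\cong[12]$ and $\nu_{k\mathbb A_4}^5\cong[3]$. Hence $\mathbb S^{65}\cong[99]$, which is (a).

For (b) and (c), let $\iota_nN$ denote an $H$-module $N$ placed in level $n$. Choose a projective resolution $0\to Q'\to Q\to FH_v\to0$. Write $\widehat X=\operatorname{Hom}_{D^b(H)}(-,X)|_R$. The triangle $F^{n-1}Q'\to F^{n-1}Q\to F^nH_v$ gives an exact sequence
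$$
0\to\iota_{n-5}(\tau_H^{-2}H_v)\to\widehat{F^{n-1}Q'}\to\widehat{F^{n-1}Q}\to P(v_n)\to\iota_nH_v\to0. \tag{4.2}
$$
Indeed, in levels $n-4,\dots,n-1$ the three middle terms form a short exact sequence. In level $n$ only the third of them is non-zero. In level $n-5$ use $F^5H_v\cong\tau_H^{-2}H_v[1]$.

Thus $\iota_nH_v$ has a projective resolution with no top in level $n-4$. Each simple module in level $n$ is resolved by sums of the $\iota_nH_v$. This proves (c).

By (4.1), $\iota_n$ extends to a fully faithful triangle functor $D^b(H)\to\mathcal T$. By (4.2), the functors $\iota_n$ and $\iota_{n-5}$ have the same image, and the autoequivalence $\iota_{n-5}^{-1}\iota_n$ sends $H_v$ to $\tau_H^{-2}H_v[3]$. This autoequivalence commutes with $\tau_H$, and every indecomposable has the form $\tau_H^jH_v$. So
$$\iota_nN\cong\iota_{n-5}(\tau_H^{-2}N[3])\quad\text{for all }N.$$
Applying this thirteen times gives (b). ∎

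Let $b$ be the branch vertex and $a$ the end of the long arm. Let $R'\subset R$ be the full subcategory on all $a_n$ and $b_n$, and put $\mathcal T'=\underline{\operatorname{mod}}\,R'$. Since $R'$ is $\sigma$-stable, (4.1) and the formula for $\mathbb S$ hold for $R'$ too.

We describe $R'$ through the preprojective algebra $\Pi=\bigoplus_{j\ge0}\operatorname{Hom}(H,\tau_H^{-j}H)$, graded by $j$. The mesh relations give the following standard facts.

- The corner of $\Pi$ at $b$ is $k\langle\xi,\eta\rangle/(\xi^2,\eta^2,(\xi+\eta)^{12})$. Here $\xi,\eta$ are the 2-cycles through the short arms, and have degree $1$.
- The corner at $a$ is two-dimensional, in degrees $0$ and $12$.
- In each direction between $a$ and $b$ there is a basis of two paths, of lengths $11$ and $13$. Since the orientation is bipartite, their degrees are $5,6$ in one direction and $6,7$ in the other.

The category $R'$ retains the degrees divisible by $3$. Put $\alpha=\xi\eta\xi$ and $\beta=\eta\xi\eta$. Then $\alpha^2=\beta^2=0$ and $(\alpha\beta)^2=-(\beta\alpha)^2$. The projective $R'$-module $P(b_n)$ has the basis
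$$1;\qquad\alpha,\ \beta;\qquad\alpha\beta,\ \beta\alpha,\ \gamma;\qquad\alpha\beta\alpha,\ \beta\alpha\beta;\qquad\alpha\beta\alpha\beta$$
in levels $n,n-1,\dots,n-4$, with $\alpha,\beta$ acting on the right. The element $\gamma$ lies at $a_{n-2}$ and generates a submodule of length two. All other basis elements lie at objects $b_m$. The module $P(a_n)$ is uniserial, with factors at $a_n,b_{n-2},a_{n-4}$.

## 5. Two helices

We adapt the terminology of [BP]. A *helix of period $r$* in $\mathcal T$ or $\mathcal T'$ is a sequence $(X_i)_{i\in\mathbb Z}$ such that $X_{i+r}=\sigma^{-1}X_i$ and $(X_1,\dots,X_{4r})$ is full exceptional.

Since $X_{i+4r}$ is a shift of $\mathbb S^{-1}X_i$, any $4r$ consecutive terms form a full exceptional sequence. So for each $i$ there is a unique relation in $K_0$ of the form
$$\sum_{j=i-4r}^{i}m_{ij}[X_j]=0,\qquad m_{ii}=1. \tag{5.1}$$
Put $m_{ij}=0$ for other $j$. The *matrix* of the helix is the $r\times r$ matrix with entries $\sum_{j\equiv q\ (\mathrm{mod}\ r)}m_{pj}$.

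**Lemma 3.** *The category $\mathcal T'$ has helices of period $2$ with matrices $C$ and $C'$.*

*Proof.* Write $A_n=S(a_n)$ and $B_n=S(b_n)$. By (4.1), the choice $(X_1,X_2)=(B_0,A_0)$ defines a helix. Let $t$ be the action of $\sigma$ on $K_0(\mathcal T')$, and put $p=t^{-2}+2t^{-1}+2+2t+t^2$. The projective modules give the relations
$$p[B_0]+[A_0]=0,\qquad[B_0]+(t^{-2}+t^2)[A_0]=0. \tag{5.2}$$
So this helix has matrix $C$.

For the second helix put
$$L_n=P(b_{n+1})/(\beta,\gamma,\alpha\beta\alpha),$$
which has basis $1,\alpha,\alpha\beta$. It is modelled on the three-dimensional endotrivial modules of the dihedral group of order eight [CT]. We show that $(X_1,X_2)=(L_0,A_0)$ defines a helix.

*Exceptionality.* Let $Z_n\in\{L_n,A_n\}$ and $Z'_m\in\{L_m,A_m\}$ with $m\ge n$. We claim that
$$\operatorname{Hom}_{\mathcal T'}(Z_n,Z'_m[j])=0\quad\text{for }j\ge0, \tag{5.3}$$
except for scalar multiples of identity maps. The module $Z'_m$ is supported in levels $\ge n-1$, so only projectives with top in these levels matter.

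In the minimal resolution of $A_n$, the only such projective is $P(a_n)$. This gives the claim for $A_n$.

For $L_n$ they are $P(b_{n+1})$ in degree $0$, $P(b_n)\oplus P(a_{n-1})$ in degree $1$, and $P(b_{n-1})$ in degree $2$. Since $Z'_m(a_{n-1})=0$, the groups $\operatorname{Ext}^*(L_n,Z'_m)$ are the cohomology of
$$Z'_m(b_{n+1})\xrightarrow{\ \beta\ }Z'_m(b_n)\xrightarrow{\ \beta\ }Z'_m(b_{n-1}).$$
The cohomology vanishes unless $Z'_m$ is $L_n$ or $L_{n+2}$, and then it is $k$ in degree $0$. The map $L_n\to L_{n+2}$ is $1\mapsto\alpha\beta$, and it factors through $P(b_{n+3})$. This proves (5.3).

For $n\le m\le n+3$ and $j\ge1$, Serre duality and (5.3) give
$$\operatorname{Hom}(Z_n,Z'_m[-j])\cong D\operatorname{Hom}(Z'_m,Z_{n+4}[j-1])=0.$$
Hence $(L_3,A_3,\dots,L_0,A_0)$ is exceptional.

*Fullness.* Let $K_n=\operatorname{rad}L_n$. There are exact sequences
$$0\to K_n\to L_n\to B_{n+1}\to0,\qquad0\to B_{n-1}\to K_n\to B_n\to0.$$
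The displayed basis shows that $P(b_{n+1})$ has a filtration with factors $L_n,L_{n-1},A_{n-1},K_{n-2}$. So the thick subcategory generated by our sequence contains $K_1$ and $K_0$. It then contains $B_2$ and $B_1$, then $B_0$, and finally $B_3$ by using $L_2$. By (4.1) it is $\mathcal T'$.

*The matrix.* We have $[L_0]=l[B_0]$, where $l=t^{-1}+1+t$ satisfies $l^2=p+1$. Thus (5.2) gives
$$p[L_0]+l[A_0]=0,\qquad l[L_0]+(t^{-2}+1+t^2)[A_0]=0.$$
These relations have the form (5.1). Setting $t=1$ gives $C'$. ∎

**Lemma 4.** *Let $(Y_i)$ be a helix of period $2$ in $\mathcal T'$. Then $\mathcal T$ has a helix $(X_i)$ of period $14$ such that:*

- *$X_3,\dots,X_{14}$ are the simples $S(v_0)$ with $v\ne a,b$, in decreasing order;*
- *the upper left $2\times2$ block of its matrix is the matrix of $(Y_i)$.*

*Proof.* Let $\mathcal F_n$ be the sequence of simples $S(v_n)$ with $v\ne a,b$, in decreasing order. Through (4.1), restriction from $R_{[n-3,n]}$ to $R'_{[n-3,n]}$ defines a Verdier quotient functor $q_n:\mathcal T\to\mathcal T'$. Its kernel is generated by the exceptional sequence $(\mathcal F_n,\dots,\mathcal F_{n-3})$, and $q_{n-1}\sigma^{-1}\cong\sigma^{-1}q_n$. We first show that
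$$\operatorname{Hom}^*(X,\mathcal F_n)=0\quad\Longrightarrow\quad q_nX\cong q_{n-1}X. \tag{5.4}$$

Represent $X$ by a minimal bounded complex of projective $R_{[n-3,n]}$-modules. The summands with top in level $n$ form a subcomplex. By hypothesis, their tops lie at $a_n$ and $b_n$. Replacing them by the corresponding projective $R$-modules gives a complex $Q$ and a map $Q\to X$ which is bijective in level $n$. Its cone is quasi-isomorphic to a complex supported in levels $[n-4,n-1]$. Both $Q$ and $Q|_{R'}$ are perfect, so (5.4) follows.

For $p=1,2$, choose $X_p$ with $q_0X_p\cong Y_p$ and $\operatorname{Hom}^*(\ker q_0,X_p)=0$. Translation and Serre duality give, for $0\le i\le4$,
$$
\operatorname{Hom}^*(\mathcal F_{-j},\sigma^{-i}X_p)=0\quad(i\le j\le3),\qquad
\operatorname{Hom}^*(\sigma^{-i}X_p,\mathcal F_{-j})=0\quad(0\le j<i). \tag{5.5}
$$
By (5.4), it follows that
$$q_0\sigma^{-i}X_p\cong q_{-i}\sigma^{-i}X_p\cong\sigma^{-i}Y_p\qquad(0\le i\le4). \tag{5.6}$$

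Let $0\le i\le j\le3$ and $p,p'\in\{1,2\}$. Then $q_0$ is bijective on $\operatorname{Hom}^*(\sigma^{-j}X_{p'},\sigma^{-i}X_p)$. To see this, first factor out $\mathcal F_{-i},\dots,\mathcal F_{-3}$. This does not change morphisms into $\sigma^{-i}X_p$ or into $\mathcal F_0,\dots,\mathcal F_{1-i}$. Then factor out the latter objects. By (5.5), this does not change morphisms out of $\sigma^{-j}X_{p'}$.

Together with (5.5) and (5.6), this shows that $(X_1,\dots,X_{56})$ is exceptional. It is full, because it contains generators of $\ker q_0$ and maps onto generators of $\mathcal T'$.

Finally, apply $q_0$ to the relation (5.1) that ends at $\sigma^{-4}X_p$. By (5.6), the result is the relation that ends at $\sigma^{-4}Y_p$. This identifies the block. ∎

## 6. From helices to cluster tilting subcategories

Let $(X_i)$ be either of the two helices in $\mathcal T$ given by Lemmas 3 and 4. Choose a large even integer $c$ not divisible by $41$, the same for both helices. Put
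$$d=56c-1,\qquad U_i=X_i[ci],\qquad\mathcal U=\operatorname{add}\{U_i:i\in\mathbb Z\},\qquad\rho=\sigma^{-1}[14c].$$
These are the values of $d$ in the Theorem. We have $\rho U_i=U_{i+14}$ and $\rho^4=\tau_d^{-1}$. Since $c$ is even, Lemma 2(a) gives
$$\rho^{41}X\cong\sigma^gX\quad\text{for all }X\in\mathcal T,\qquad\text{where }g=910c-41. \tag{6.1}$$
For a subcategory $\mathcal V\subset\mathcal T$, let $\widetilde{\mathcal V}$ be its preimage in $\operatorname{mod}R$.

The first assertion below is a variant of the constructions in [DI] and [HI]. We give a direct proof.

**Proposition 5.** *For large $c$, the subcategory $\mathcal U$ is $d$-cluster tilting in $\mathcal T$. The simple $\widetilde{\mathcal U}$-modules satisfy $\chi(S_{U_i},S_{U_j})=m_{ij}$.*

*Proof.* By Lemma 2(a), the support of $X_i[m]$ lies within a uniformly bounded distance of level $\frac{65}{41}m-\frac i{14}$. So for large $c$, disjointness of supports gives
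$$\operatorname{Hom}(U_i,U_j[m])=0=\operatorname{Hom}(U_j[m],U_i)\qquad(j>i,\ m\ge0). \tag{6.2}$$
Each finite interval of levels meets only finitely many $U_i$. Hence $\mathcal U$ is functorially finite.

*Rigidity.* Let $0<m<d$. The group $\operatorname{Hom}(U_i,U_j[m])$ vanishes for $j>i$ by (6.2), and for $i-56<j\le i$ by exceptionality. For $j\le i-56$ it is dual to $\operatorname{Hom}(U_j,U_{i-56}[d-m])$, which vanishes by the preceding cases.

*Maximality.* Since $\tau_d\mathcal U=\mathcal U$, Serre duality shows that $\mathcal U\perp Y$ is equivalent to $Y\perp\mathcal U$.

The cone $E_i$ of a non-zero map $X_i\to\mathbb SX_i$ satisfies $\operatorname{Hom}^*(X_i,E_i)=0$. It is therefore an iterated extension of objects $X_j[m]$ with $i-56<j<i$, where $|m|$ is bounded independently of $i$ and $c$. Hence, for large $c$, the cone of the corresponding map $\omega:U_i\to\mathbb SU_i$ is an iterated extension of objects $U_j[m']$ with $0<m'<d$.

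Let $Y$ be indecomposable with $\mathcal U\perp Y$. Suppose first that there is a non-zero map $f:U_i\to Y$. By Serre duality, $\omega=uf$ for some $u:Y\to\mathbb SU_i$. There are no non-zero maps from $Y$ to the cone of $\omega$, so $u=\omega v$ for some $v$. Then $vf\ne0$ in $\operatorname{End}(U_i)=k$. Thus $Y\cong U_i$.

In general, take $56$ consecutive $U_i$ supported in levels below those of $Y$. They generate $\mathcal T$. They have no non-zero maps to $Y[m]$ for $m\ge0$, since cosyzygies do not lower the minimal level. So there is a least $m\ge0$ with $\operatorname{Hom}(\mathcal U,Y[-m])\ne0$. Then $\operatorname{Hom}(\mathcal U,Y[j])=0$ for $-m<j<d$. In particular $\mathcal U\perp Y[-m]$, so $Y[-m]\cong U_i$ for some $i$. Serre duality now gives $\operatorname{Hom}(U_{i+56},Y[d-m])\neq0$, which forces $m=0$.

*The Euler form.* Consider the $d$-almost split sequence
$$0\to U_{i-56}\to M_d\to\dots\to M_1\to U_i\to0,$$
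and let $N_s$ be the kernel of the map out of $M_s$. By (6.2), every radical map from $\widetilde{\mathcal U}$ to $U_i$ factors through a projective. So $M_1$ is projective and $N_1=U_i[-1]$.

Suppose that $N_s$ is an iterated extension in $\mathcal T$ of objects $U_j[-m]$ with $j\le i$, $m\ge0$ and $(j,m)\ne(i,0)$. Then $\operatorname{Hom}_{\mathcal T}(U_{j'},N_s)=0$ for $j'\ge i$. So no such $U_{j'}$ occurs in the minimal right approximation $M_{s+1}\to N_s$. Consequently $N_{s+1}$ is an iterated extension of the same kind.

By induction and the dual argument, every summand $U_j$ of an $M_s$ satisfies $i-56<j<i$. Since $c$ is even, $[U_j]=[X_j]$. The relation $\sum_j\chi(S_{U_i},S_{U_j})[U_j]=0$ given by the sequence is therefore (5.1). ∎

## 7. Breaking an orbit

Fix an object $x$ of $R$. We modify $R$ to a category $\mathcal L$ in one of two ways, which we call *defects*.

- A **cut** at $x$: factor out the one-dimensional ideal $R(\sigma^{-4}x,x)=\operatorname{soc}P(x)$. Put $x_-=\sigma^{-4}x$.
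- A **hole** at $x$: pass to the full subcategory on all objects other than $x$. Put $x_-=x$.

Call a module *low* if it is supported on $\{y:y<x\}$, and *high* if it is supported on $\{y:y>x_-\}$. The categories $R$ and $\mathcal L$ agree on each of these two sets. Low modules have the same projective resolutions over $R$ and $\mathcal L$. High modules have the same injective resolutions.

In both cases $\mathcal L$ has exactly one indecomposable injective $I$ that is not projective, and exactly one indecomposable projective $P$ that is not injective. The module $I$ is low and $P$ is high. As $R$-modules, they are $I=\Omega S(x)$ and $P=\Omega^{-1}S(x_-)$. Hence in $\mathcal T$,
$$P\cong\tau_d^{-1}I[1-d]\quad\text{for a cut},\qquad P\cong I[2]\quad\text{for a hole}. \tag{7.1}$$

Each level of $R$ or $\mathcal L$ is a directed category with at most $14$ objects. So $\Omega^{14}$ lowers the maximal level of any module. The Nakayama functor raises the maximal level of a projective by at most $4$. We may assume $d>126$. Then:

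**(M)** Over $R$ and over $\mathcal L$, the operation $\tau_d$ lowers the maximal level by at least $5$, and $\tau_d^-$ raises the minimal level by at least $5$. The two versions of $\tau_d$ agree on low modules. The two versions of $\tau_d^-$ agree on high modules.

We write $\tau_{d,\mathcal L}$ and $\tau^-_{d,\mathcal L}$ for the operations over $\mathcal L$.

**Proposition 6.** *Let $\mathcal V\subset\mathcal T$ be $d$-cluster tilting with finitely many $\tau_d$-orbits of indecomposables, and suppose $I\in\mathcal V$. Let $\mathcal N$ be the orbit of $I$.*

(a) *There is a $d$-cluster tilting subcategory $\mathcal M\subset\operatorname{mod}\mathcal L$ whose indecomposables are:*

- *the projective-injective ones;*
- *the modules $\tau_d^nI$ and $\tau_d^{-n}P$ for $n\ge0$;*
- *for each indecomposable $X\in\mathcal V\setminus\mathcal N$, the terms of a sequence $(X_n)_{n\in\mathbb Z}$ with $X_{n+1}=\tau^-_{d,\mathcal L}X_n$ and with $X_n=\tau_d^{-n}X$ for $n\ll0$.*

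(b) *Define $X^+\in\mathcal T$ by $X_n=\tau_d^{-n}X^+$ for $n\gg0$. The objects $X^+$ and the orbit of $P$ are the indecomposables of a $d$-cluster tilting subcategory $\mathcal V^+\subset\mathcal T$.*

(c) *For a cut, there is a map $X^+\to X$ whose cone is an iterated extension of objects in $\mathcal N[-j]$, $0\le j\le d-2$. For a hole, there is a map $X\to X^+$ whose cone is an iterated extension of objects in $\mathcal N[1]$ and $\mathcal N[2]$.*

*Proof.* (a) Let $\mathcal M_0$ be the additive closure of the projective $\mathcal L$-modules, the module $I$, and the objects of $\mathcal V$ supported on $\{y:y<x_-\}$. It contains all injectives. By (M) it is closed under $\tau_{d,\mathcal L}$.

We check that $\mathcal M_0$ is rigid. Extensions between low modules can be computed over $R$, so only extensions into $P$ need attention. For modules supported on $\{y:y<x_-\}$ these vanish by disjointness of supports. The remaining case is $I$, for a cut. There Lemma 2(c) gives
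$$\operatorname{Ext}^i_{\mathcal L}(I,P)=\operatorname{Ext}^i_R(I,P)=\operatorname{Ext}^{i+2}_R(S(x),\sigma^{-4}S(x))=0\qquad(i>0).$$

Put $\mathcal M_{n+1}=\operatorname{add}(\mathrm{proj}\,\mathcal L\cup\tau^-_{d,\mathcal L}\mathcal M_n)$. By (F1) we have $\mathcal M_0\subset\mathcal M_1$, so this sequence increases. Suppose $\mathcal M_n$ is rigid. It contains the injectives, so (F1) gives $\tau^-_{d,\mathcal L}\mathcal M_n\perp\mathrm{proj}$. For non-injective indecomposables $Y,Z\in\mathcal M_n$, it also gives
$$\tau^-_{d,\mathcal L}Y\perp\tau^-_{d,\mathcal L}Z\iff\tau^-_{d,\mathcal L}Z\perp Y\iff Y\perp Z .$$
So $\mathcal M_{n+1}$ is rigid.

Thus $\mathcal M=\bigcup\mathcal M_n$ is rigid. It has the stated indecomposables, since only the orbit of $I$ can reach a non-projective injective. By (M), each finite interval of levels meets only finitely many of them. So $\mathcal M$ is functorially finite.

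By (F1), the conditions $Y\perp\mathcal M$ and $\mathcal M\perp Y$ are equivalent and are preserved by $\tau_{d,\mathcal L}$. Let $Y$ be indecomposable and satisfy them. If some $\tau^n_{d,\mathcal L}Y$ is non-zero and projective, then $Y\in\mathcal M$.

Otherwise $Y'=\tau^n_{d,\mathcal L}Y$ lies in arbitrarily low levels for large $n$. The indecomposables of $\mathcal V$ outside $\mathcal M_0$ have supports bounded below. Hence $Y'\perp\mathcal V$ over $R$ for large $n$. It follows that $Y'\in\mathcal V$, so $Y'\in\mathcal M_0$ and $Y\in\mathcal M$.

(b) The object $X^+$ is well defined by (M). The subcategory $\mathcal V^+$ has finitely many orbits, so it is functorially finite by (M). A large power of $\tau_d^{-1}$ moves any two of its objects to high modules in $\mathcal M$. Hence it is rigid.

Suppose $\mathcal V^+\perp Y$. Apart from projectives and high modules in $\mathcal V^+$, the indecomposables of $\mathcal M$ have supports bounded above. So for large $n$ we have $\mathcal M\perp\tau_d^{-n}Y$. Then $\tau_d^{-n}Y$ lies in $\mathcal M$, and hence in $\mathcal V^+$. The other maximality condition follows by Serre duality.

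(c) Consider a cut. The $\mathcal L$-modules are the $R$-modules with no summand $P(x)$. Let $Z=\Omega_{\mathcal L}^{-(d-1)}X_n$. Injective $\mathcal L$-modules become objects of $\operatorname{add}I$ in $\mathcal T$. So the injective resolution of $X_n$ gives a map $Z[1-d]\to X_n$ whose cone is an iterated extension of objects $I[-j]$, $0\le j\le d-2$.

The module $Z$ has no injective summand $J$. Indeed, $\operatorname{Ext}_{\mathcal L}^{d-1}(J,X_n)=0$, so such a summand would lift to the preceding injective envelope, contradicting minimality.

The only almost split sequence over $R$ that involves $P(x)$ is the one starting at $I$. Hence $\tau^-_{\mathcal L}Z=\tau^-_RZ$. Applying $\tau_d^{-1}=\tau_R^{-}[d-1]$ to the map above therefore gives a map $X_{n+1}\to\tau_d^{-1}X_n$. Now compose the maps $\tau_d^{n+1}X_{n+1}\to\tau_d^nX_n$ over a sufficiently long range of $n$, and use the octahedral axiom.

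Consider a hole. Let $j_!$ and $j_*$ be the left and right adjoints of restriction from $R$ to $\mathcal L$. Every projective $R$-module restricts to an injective $\mathcal L$-module, and $\mathrm{inj}\perp X_n$. Therefore $j_*$ sends an injective resolution $0\to X_n\to J^0\to\dots\to J^d$ to the beginning of an injective resolution of $j_*X_n$. On injectives we have $\nu_R^{-1}j_*\cong j_!\nu_{\mathcal L}^{-1}$. Taking cokernels gives
$$\tau_d^{-1}j_*X_n\cong j_!X_{n+1}\quad\text{in }\mathcal T.$$

The canonical map $j_!X_{n+1}\to j_*X_{n+1}$ has kernel and cokernel in $\operatorname{add}S(x)$. Its cone is thus an iterated extension of copies of $I[2]$ and $I[1]$. For $|n|\gg0$ we have $j_*X_n=X_n$. Composing the resulting maps $\tau_d^nj_*X_n\to\tau_d^{n+1}j_*X_{n+1}$ proves the claim. ∎

The next proposition shows that one cut is cancelled by $(d-1)/2$ holes.

**Proposition 7.** *Let $\mathcal N$ be the $\tau_d$-orbit of a shift of a simple $R$-module, and put $h=(d+1)/2$. There is a list of $h$ defects, depending only on $\mathcal N$, with the following property.*

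*Let $\mathcal V\supset\mathcal N$ be $d$-cluster tilting with finitely many orbits. Then Proposition 6 applies successively to the defects in the list, and the module $I$ of the first defect lies in $\mathcal N$. The final subcategory is $\mathcal V$, and the composite of the maps $X\mapsto X^+$ fixes every indecomposable in $\mathcal V\setminus\mathcal N$.*

*Proof.* We have $\tau_d^{-n}S[m]=\sigma^{-4n}S[m+n(d+1)]$, and $d+1$ is prime to $41$. By Lemma 2(b), every shift of $\mathcal N$ therefore contains an object of the form $\Omega S(x)$.

Put $\mathcal N_s=\mathcal N[2s-1-d]$ for $1\le s\le h$. Choose first a cut with $I\in\mathcal N$. Then, for $s=1,\dots,h-1$, choose a hole with $I\in\mathcal N_s$. By (7.1), the module $P$ of the $s$-th defect lies in $\mathcal N_s$. So Proposition 6 applies at each step, and the final subcategory contains $\mathcal N_h=\mathcal N$.

Let $\mathcal W$ be the extension closure of the $\mathcal N[-j]$, $0\le j\le d-2$. Let $X\in\mathcal V\setminus\mathcal N$ be indecomposable. Let $Y$ be its image after the cut, and $X'$ its final image. Proposition 6(c) gives maps
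$$X\xleftarrow{\ f\ }Y\xrightarrow{\ f'\ }X'$$
whose cones lie in $\mathcal W$. Since $\mathcal N\perp X$ and $\mathcal N\perp X'$, we have $\operatorname{Hom}(\mathcal W[-1],X\oplus X')=0$. So $f'=uf$ and $f=vf'$ for some maps $u,v$.

If $f\ne0$, then $vuf=f$ shows that $vu$ is not nilpotent. Thus $vu$ is invertible, and $X\cong X'$ because both are indecomposable.

It remains to exclude $f=0$. In that case $X$ is a retract of some $W\in\mathcal W$. Rigidity gives $\operatorname{Ext}^1(\mathcal N[-j'],\mathcal N[-j])=0$ for $0\le j\le j'\le d-2$. We can therefore reorder the factors of $W$ to obtain a triangle $W'\to W\to N$. Here $N\in\operatorname{add}\mathcal N$, and $W'$ is built from the $\mathcal N[-j]$ with $1\le j\le d-2$. Since $\operatorname{Hom}(W',X)=0$, the retraction factors through $N$. This gives $X\in\mathcal N$, a contradiction. ∎

## 8. Proof of the Theorem

Let $\mathcal U$ be either of the two subcategories from §6. It has $56$ orbits under $\tau_d$. The $48$ orbits of the $U_i$ with $i\not\equiv1,2\pmod{14}$ consist of shifts of simples, and they are the same for both choices of $\mathcal U$.

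Concatenate the lists of Proposition 7 for these $48$ orbits. This gives defects $\delta_1,\dots,\delta_m$ that do not depend on the choice of $\mathcal U$. Proposition 6 gives subcategories
$$\mathcal U=\mathcal V_0,\ \mathcal V_1,\ \dots,\ \mathcal V_m=\mathcal U$$
of $\mathcal T$. It also gives, for each $s$, a $d$-cluster tilting subcategory $\mathcal M_s$ over the category $\mathcal L_s$ with the single defect $\delta_s$. This subcategory agrees with $\widetilde{\mathcal V}_{s-1}$ in sufficiently low levels and with $\widetilde{\mathcal V}_s$ in sufficiently high levels.

**The algebra.** Let $K$ be a large integer, the same for both choices of $\mathcal U$. Translate $\delta_s$, $\mathcal L_s$ and $\mathcal M_s$ by $\sigma^{4gKs}$. By (6.1), this translation acts on objects of $\mathcal T$ as a power of $\tau_d$. So it changes neither the $\mathcal V_s$ nor the maps $X\mapsto X^+$. Put
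$$\theta=\sigma^{g(4Km+1)},\qquad\kappa=41(4Km+1).$$
Then $\kappa$ is odd and $\theta U_i\cong\rho^\kappa U_i=U_{i+14\kappa}$. In particular $\theta\mathcal U=\mathcal U$.

Extend all the data to $s\in\mathbb Z$ by $\delta_{s+m}=\theta\delta_s$, and likewise for $\mathcal L_s$, $\mathcal M_s$ and $\mathcal V_s$. Let $p_s$ be the level of $\delta_s$. Then $p_{s+1}-p_s=4gK+O(1)$ as $K\to\infty$.

Let $\mathcal L$ be obtained from $R$ by making all the defects $\delta_s$, $s\in\mathbb Z$. The automorphism $\theta$ acts freely on its objects, with finitely many orbits. Define
$$\Lambda=\mathcal L/\langle\theta\rangle .$$
This is a finite-dimensional algebra, and it is the same for both choices of $\mathcal U$.

**Patching.** By (6.1) and Proposition 6, there is a constant $w\ge4$, independent of $K$ and $s$, with two properties.

- Each indecomposable of $\mathcal M_s$ is supported in an interval of levels of length at most $w$.
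- The indecomposables of $\mathcal M_s$ supported below $p_s-w$ are exactly those of $\widetilde{\mathcal V}_{s-1}$ supported there. The same holds above $p_s+w$ with $\widetilde{\mathcal V}_s$.

On the interval of levels $Z_s=(p_{s-1}+w,\ p_{s+1}-w)$, the categories $\mathcal L$ and $\mathcal L_s$ coincide. Let $\mathcal M\subset\operatorname{mod}\mathcal L$ be the additive closure, over all $s$, of the indecomposables of $\mathcal M_s$ supported in $Z_s$.

On $Z_s\cap Z_{s+1}$, both $\mathcal M_s$ and $\mathcal M_{s+1}$ agree with $\widetilde{\mathcal V}_s$. Non-adjacent intervals are disjoint. So $\mathcal M$ agrees with $\mathcal M_s$ on all of $Z_s$. For large $K$, every interval of length at most $K$ lies in some $Z_s$.

Let $X\in\mathcal M$ be indecomposable, and consider the following data:

- the groups $\operatorname{Ext}^i_{\mathcal L}(X,Y)$ for indecomposable $Y\in\mathcal M$ and $i<d$;
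- the modules $\tau_{d,\mathcal L}X$ and $\tau^-_{d,\mathcal L}X$;
- the terms in degrees $\le d+2$ of the minimal projective resolution of the simple $\mathcal M$-module $S_X$.

These depend only on the parts of $\mathcal L$ and $\mathcal M$ within a distance of $X$ that is bounded independently of $K$. Indeed, non-zero maps require overlapping supports, and all indecomposable terms of the resolutions involved have width at most $w$.

For large $K$ the data can therefore be computed in a single $\mathcal M_s$. Hence $\mathcal M$ is rigid, and by (F3) all its simple modules have projective dimension at most $d+1$. Similarly, $\mathcal M$ contains all projective and all injective $\mathcal L$-modules.

**The module.** Modules over $\mathcal L$ are $\mathbb Z$-graded $\Lambda$-modules. Let $\pi$ be the functor that forgets the grading. It preserves indecomposables, projectives and injectives, and commutes with $\tau_d$ [GG]. It also satisfies
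$$\operatorname{Ext}^i_\Lambda(\pi X,\pi Y)=\bigoplus_n\operatorname{Ext}^i_{\mathcal L}(X,\theta^nY).$$

Let $M$ be the sum of the $\pi X$ over representatives $X$ of the finitely many $\theta$-orbits of indecomposables in $\mathcal M$. Then $M$ is a basic rigid generator-cogenerator. Graded $\operatorname{End}(M)$-modules are $\mathcal M$-modules, so $\operatorname{gl.dim}\operatorname{End}(M)\le d+1$. By (F3), **$M$ is $d$-cluster tilting.**

**Its lattice.** Call the middle third of an interval $(p_{nm},p_{nm+1})$, $n\in\mathbb Z$, a *gap*. Near a gap, $\mathcal M$ agrees with $\widetilde{\mathcal U}$. The estimates in (M) hold for $\mathcal L$, and $\tau^-_{d,\mathcal L}$ moves supports by a bounded amount. So every $\tau_{d,\mathcal L}$-orbit in $\mathcal M$ that is infinite in both directions passes through every gap.

Take $U_i$ in a gap and follow its orbit. By Proposition 7 there are two cases.

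- If $i\not\equiv1,2\pmod{14}$, the orbit ends at an injective before the next gap.
- If $i\equiv1,2\pmod{14}$, the orbit reaches the neighbouring gaps, and there $\tau^{-n}_{d,\mathcal L}U_i=U_{i+56n}$.

So the orbits that are infinite in both directions consist of distinct modules $V_i$, indexed by $i\equiv1,2\pmod{14}$, with
$$\tau^-_{d,\mathcal L}V_i=V_{i+56},\qquad\theta V_i=V_{i+14\kappa},\qquad V_i=U_i\ \text{ in the gaps}.$$
The periodic summands of $M$ are the $\pi V_i$, with $i$ taken modulo $14\kappa$. Since $\kappa$ is odd, they form exactly two $\tau_d$-orbits $O_1$ and $O_2$. Each has length $\kappa$, and they correspond to the two residues of $i$ modulo $14$.

The Serre functor preserves $\chi$. So for $p,q\in\{1,2\}$ we may compute $\chi(s_{O_p},s_{O_q})$ from any one $V_i$ with $i\equiv p\pmod{14}$. Choose it in a gap. Proposition 5 then gives
$$\chi(s_{O_p},s_{O_q})=\kappa\sum_{j\equiv q\ (\mathrm{mod}\ 14)}\chi(S_{U_i},S_{U_j})=\kappa\sum_{j\equiv q\ (\mathrm{mod}\ 14)}m_{ij}.$$

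By Lemmas 3 and 4, the two choices of $\mathcal U$ therefore give $d$-cluster tilting $\Lambda$-modules $M$ and $M'$ whose lattices have Gram matrices
$$\kappa\begin{pmatrix}8&1\\1&2\end{pmatrix}\qquad\text{and}\qquad\kappa\begin{pmatrix}8&3\\3&3\end{pmatrix}.$$
Every $z\in\mathsf L(M)$ has $\chi(z,z)$ even. In $\mathsf L(M')$ we have $\chi(s_{O_2},s_{O_2})=3\kappa$, which is odd. By Proposition 1, $\operatorname{End}_\Lambda(M)$ and $\operatorname{End}_\Lambda(M')$ are not derived equivalent. ∎
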